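\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\mdef}[1]{\textsl{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\Lip}{Lip}

\title[Self-validating web rankings by flow balance]{Equilibria of self-validating web rankings: a short proof by flow balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{PageRank, nonlinear Markov chain, invariant measure, flow balance, projective metric, contraction}
\subjclass[2020]{15B51, 47H10, 60J10, 68P20}

\begin{document}

\begin{abstract}
The $T$-PageRank of Akian, Gaubert and Ninove ranks $n$ webpages by means of a random surfer who is attracted to the pages that are already well ranked. These authors showed that the ranking is unique and globally attracting at high temperature $T$, and that uniqueness can fail at low temperature. Their proof relies on the Matrix Tree Theorem and on nonlinear Perron--Frobenius theory.

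We give a short proof which uses neither. It rests on the fact that a stationary Markov chain crosses each cut equally often in both directions. Applied to $n-1$ nested cuts, this shows that the update of the ranking is a contraction in the $\ell^1$ norm. The argument halves the temperature required, gives a rate of convergence, and needs no monotonicity or differentiability. The same fact, applied to a single cut, yields the multiple equilibria at low temperature.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Motivation}
PageRank~\cite{BP98} is the invariant measure of a random walk on the webgraph. Once a ranking is published, it affects which links the surfers follow, and so it affects the next ranking. Akian, Gaubert and Ninove~\cite{AGN07} modelled this feedback and asked whether the process forgets its starting point. They proved that it does when the feedback is weak enough. Our purpose is to obtain their answer from a few elementary inequalities.

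\smallskip
\paragraph{The $T$-PageRank}
Throughout, $n\ge2$ and $C$ is an irreducible nonnegative $n\times n$ matrix, for instance the adjacency matrix of a strongly connected webgraph. A ranking is a stochastic row vector $\vec x$. Given an \mdef{energy} $E\colon[0,1]\to\R$ and a \mdef{temperature} $T>0$, a surfer who knows the ranking $\vec x$ moves according to the irreducible stochastic matrix
\[
  M_T(\vec x)_{ij}=\frac{C_{ij}\,e^{E(\vec x_j)/T}}{\sum_k C_{ik}\,e^{E(\vec x_k)/T}}\enspace.
\]
Write $\vec u_T(\vec x)$ for its invariant measure. Two ways of updating the ranking are studied in~\cite{AGN07}:
\begin{align}
  \vec r(s+1)&=\vec u_T(\vec r(s))\enspace,\label{eq:iter-u}\\
  \tilde{\vec r}(s+1)&=\vec f_T(\tilde{\vec r}(s))\enspace,\quad\text{where }\vec f_T(\vec x)=\vec xM_T(\vec x)\enspace.\label{eq:iter-f}
\end{align}
The fixed points of $\vec u_T$ are the \mdef{$T$-PageRanks}.

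\smallskip
\paragraph{Main results}
We prove the main theorem of~\cite{AGN07}, Theorem~1.1 there, in the following stronger form.

\begin{theorem}\label{thm:large}
Let $E$ have a finite Lipschitz constant $\Lip(E)$. If $T>\frac n2\Lip(E)$, then $\vec u_T$ is a contraction of ratio $n\Lip(E)/(2T)$ in the $\ell^1$ norm. Hence there is exactly one $T$-PageRank, and the sequence~\eqref{eq:iter-u} tends to it from any initial ranking. If $C$ is primitive and $T$ is sufficiently large, so does the sequence~\eqref{eq:iter-f}.
\end{theorem}

The hypothesis in~\cite{AGN07} is $T\ge n\Lip(E)$; in that range, each step of~\eqref{eq:iter-u} at least halves the distance to the limit. The proof given there takes $E$ increasing and continuously differentiable, which we do not need. We also reprove the companion result~\cite[Theorem~1.2]{AGN07}.

\begin{theorem}\label{thm:small}
Let $E$ be continuous, nondecreasing and nonconstant. If two or more diagonal entries of $C$ are positive, then there are at least two $T$-PageRanks for every sufficiently small $T$.
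\end{theorem}

Both statements are deduced from results for general weight functions, Theorems~\ref{thm:u}, \ref{thm:f} and~\ref{thm:mult} below. These imply the general Theorems~3.6, 3.7 and~3.10 of~\cite{AGN07}, respectively.

\smallskip
\paragraph{Method}
The original proof expands $\vec u_T$ over spanning arborescences by Tutte's theorem. It checks that the unnormalized expansion is order-preserving and subhomogeneous, differentiates it, and shows that the Jacobian is primitive. Brouwer's theorem then supplies a fixed point, while uniqueness and convergence come from a theorem of Nussbaum~\cite{Nus88}. A theorem of Krause~\cite{Kra86} is offered as an alternative.

We replace all these steps by the chain of inequalities
\[
  2\norm{\vec u_T(\vec x)-\vec u_T(\vec y)}
  \le d_H(\vec u_T(\vec x),\vec u_T(\vec y))
  \le n\,d_H(\vec w,\vec v)
  \le \frac{n\Lip(E)}{T}\,\norm{\vec x-\vec y}\enspace,
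\]
where $\vec w_j=e^{E(\vec x_j)/T}$, $\vec v_j=e^{E(\vec y_j)/T}$, the norm is that of $\ell^1$, and $d_H$ is Hilbert's projective metric. Each inequality takes a few lines, and nothing about $d_H$ is assumed beyond its definition. For the middle one, we sort the pages and compare the two stationary flows across each cut of the sorted list.

For the iteration~\eqref{eq:iter-f} and for Theorem~\ref{thm:small} we keep the strategies of~\cite{AGN07}: a contraction in an adapted norm, and Brouwer's theorem near a vertex of the simplex. Direct estimates take the place of the Jacobian and the spectral argument in the first case, and of the arborescences in the second.

\smallskip
\paragraph{Related work}
The model and the two theorems are due to Akian, Gaubert and Ninove~\cite{AGN06,AGN07}. We are not aware of a different proof in the literature.

The middle inequality above is an entrywise perturbation bound. The closest general result is that of O'Cinneide~\cite{OC93}: if the off-diagonal entries of two irreducible stochastic matrices agree within a factor $\theta$, then their invariant measures agree within a factor $\theta^n$. Extensions have been obtained from tree formulas~\cite{SV03} and from hitting times~\cite{TVW15}. The version we need could also be read off the tree expansion in~\cite[Lemma~3.4]{AGN07}. What we add is its direct proof, and the observation that it makes $\vec u_T$ a contraction. Flow balance across a cut is classical~\cite{Kel79}, and sweeping through the level sets of a vector is familiar from conductance bounds~\cite{SJ89}.

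Atar and Zeitouni~\cite{AZ97} bounded the $\ell^1$ distance by a multiple of $d_H$, and Cohen and Fausti~\cite{CF23} found the sharp comparison, which implies the first inequality of the chain. Our treatment of~\eqref{eq:iter-f} uses Doeblin's classical estimate. For ergodicity criteria of the same kind for general nonlinear Markov chains, see Butkovsky~\cite{But14} and Shchegolev~\cite{Shc21}. These works are cited for credit only: every estimate we use is proved below.

\smallskip
\paragraph{Outline of the paper}
Section~\ref{sec:prelim} fixes the notation and proves two general facts. Section~\ref{sec:main} treats in turn the map $\vec u_T$, the map $\vec f_T$, and the multiple equilibria.

\section{Preliminaries}\label{sec:prelim}

Vectors are rows, $\Sigma$ is the simplex of stochastic vectors in $\R^n$, and $\norm{\vec z}=\sum_i|\vec z_i|$. If $B_i$ denotes the $i$th row of a matrix $B$, the triangle inequality gives
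\begin{equation}\label{eq:rows}
  \norm{\vec zB}\le\norm{\vec z}\,\max_i\norm{B_i}\enspace.
\end{equation}

Three textbook results are taken for granted. An irreducible stochastic matrix $P$ has a unique \mdef{invariant measure}, that is, a vector $\vec p\in\Sigma$ with $\vec pP=\vec p$, and this vector is positive. A contraction of a nonempty complete metric space has a unique fixed point, which attracts every orbit (Banach). A continuous self-map of a nonempty compact convex subset of $\R^n$ has a fixed point (Brouwer). The last of these is not used for Theorem~\ref{thm:large}.

With $P$ and $\vec p$ as above, the \mdef{flow} of $P$ is the matrix $F_{ij}=\vec p_iP_{ij}$. For sets of nodes $S,S'$, put $F(S,S')=\sum_{i\in S,\,j\in S'}F_{ij}$. The $i$th row and the $i$th column of $F$ both sum to $\vec p_i$. Therefore
\begin{equation}\label{eq:balance}
  F(S,S^c)=F(S^c,S)\enspace,
\end{equation}
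since each side equals $\sum_{i\in S}\vec p_i-F(S,S)$. By irreducibility, this number is positive when $S$ and its complement $S^c$ are nonempty.

For positive vectors $\vec p,\vec q$ of the same length, \mdef{Hilbert's projective metric} is
\[
  d_H(\vec p,\vec q)=\max_i\,\ln\frac{\vec p_i}{\vec q_i}-\min_i\,\ln\frac{\vec p_i}{\vec q_i}\enspace.
\]

\begin{lemma}\label{lem:l1}
Positive stochastic vectors $\vec p,\vec q$ satisfy $2\norm{\vec p-\vec q}\le d_H(\vec p,\vec q)$.
\end{lemma}
\begin{proof}
Suppose $\vec p\ne\vec q$, and let $\sigma$ and $\tau$ be the masses that $\vec p$ and $\vec q$ give to the set $\{i\colon\vec p_i>\vec q_i\}$. Then $0<\tau<\sigma<1$ and $\norm{\vec p-\vec q}=2(\sigma-\tau)$. The largest ratio $\vec p_i/\vec q_i$ is at least $\sigma/\tau$, and the smallest is at most $(1-\sigma)/(1-\tau)$. Hence
\[
  d_H(\vec p,\vec q)\ge\ln\frac{\sigma}{\tau}-\ln\frac{1-\sigma}{1-\tau}
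  =\int_\tau^\sigma\frac{dt}{t(1-t)}\ge4(\sigma-\tau)\enspace.\qedhere
\]
\end{proof}

\section{Uniqueness, approximation, and multiplicity of the $T$-PageRank}\label{sec:main}

\subsection{Hypotheses}

Following~\cite{AGN07}, we replace $e^{E(x)/T}$ by a general weight. Let $g_T\colon[0,1]\to\R_{>0}$ be continuous, and let $A$ be the stochastic matrix $A_{ij}=C_{ij}/\sum_kC_{ik}$. For $\vec x\in[0,1]^n$, set
\[
  M_T(\vec x)_{ij}=\frac{C_{ij}\,g_T(\vec x_j)}{\sum_kC_{ik}\,g_T(\vec x_k)}
  =\frac{A_{ij}\,g_T(\vec x_j)}{\sum_kA_{ik}\,g_T(\vec x_k)}\enspace,
\]
and define $\vec u_T,\vec f_T\colon\Sigma\to\Sigma$ from $M_T$ as before. Multiplying $g_T$ by a positive constant changes nothing, so we assume $g_T(0)=1$. Note that $M_T(\vec 0)=A$. We write $g_T(\vec x)$ for the vector with entries $g_T(\vec x_j)$.

Statements involving the letter $L$ assume that $\ln g_T$ is Lipschitz with constant~$L$. For the weight of the introduction, $L=\Lip(E)/T$. For the smooth increasing weights of~\cite{AGN07}, $L=\max g_T'/g_T$, which is assumed there to tend to $0$ as $T\to\infty$.

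\subsection{Preliminary results}

We first compare the weights, and then the invariant measures.

\begin{lemma}\label{lem:weights}
For $\vec x,\vec y\in[0,1]^n$, we have $d_H(g_T(\vec x),g_T(\vec y))\le L\norm{\vec x-\vec y}$.
\end{lemma}
\begin{proof}
The numbers $t_i=\ln g_T(\vec x_i)-\ln g_T(\vec y_i)$ satisfy $|t_i|\le L|\vec x_i-\vec y_i|$, and $\max_it_i-\min_it_i\le\sum_i|t_i|$.
\end{proof}

\begin{lemma}\label{lem:cuts}
For $\vec x,\vec y\in\Sigma$, we have $d_H(\vec u_T(\vec x),\vec u_T(\vec y))\le n\,d_H(g_T(\vec x),g_T(\vec y))$.
\end{lemma}
\begin{proof}
Put $\vec w=g_T(\vec x)$ and $\vec v=g_T(\vec y)$, and let $\alpha$ and $\beta$ be the smallest and the largest of the ratios $\vec w_j/\vec v_j$, so that $d_H(\vec w,\vec v)=\ln(\beta/\alpha)$. Let $\vec p,\vec q$ be the invariant measures and $F,G$ the flows of $M_T(\vec x),M_T(\vec y)$. By the definition of $M_T$,
\[
  F_{ij}=\rho_i\,\frac{\vec w_j}{\vec v_j}\,G_{ij}\enspace,\quad\text{where }
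  \rho_i=\frac{\vec p_i\sum_kA_{ik}\vec v_k}{\vec q_i\sum_kA_{ik}\vec w_k}>0\enspace,
\]
and so
\begin{equation}\label{eq:flows}
  \alpha\rho_i\,G_{ij}\le F_{ij}\le\beta\rho_i\,G_{ij}\enspace.
\end{equation}
Number the nodes so that $\rho_1\ge\dots\ge\rho_n$. For $1\le k<n$ and $S=\{1,\dots,k\}$, relations~\eqref{eq:balance} and~\eqref{eq:flows} give
\[
  \alpha\rho_k\,G(S,S^c)\le F(S,S^c)=F(S^c,S)\le\beta\rho_{k+1}\,G(S^c,S)\enspace.
\]
As $G(S,S^c)=G(S^c,S)>0$, we get $\rho_k/\rho_{k+1}\le\beta/\alpha$, whence $\rho_1/\rho_n\le(\beta/\alpha)^{n-1}$. Finally, summing~\eqref{eq:flows} over $j$ shows that $\alpha\rho_n\le\vec p_i/\vec q_i\le\beta\rho_1$ for every $i$. Thus
\[
  d_H(\vec p,\vec q)\le\ln\frac{\beta\rho_1}{\alpha\rho_n}\le n\ln\frac\beta\alpha\enspace.\qedhere
\]
\end{proof}

\subsection{Fixed points and convergence of $\vec u_T$}

The three lemmas combine at once.

\begin{theorem}\label{thm:u}
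For $\vec x,\vec y\in\Sigma$,
\[
  \norm{\vec u_T(\vec x)-\vec u_T(\vec y)}\le\frac{nL}{2}\,\norm{\vec x-\vec y}\enspace.
\]
If $nL<2$, then $\vec u_T$ has exactly one fixed point, which is positive and attracts every orbit.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:l1}, \ref{lem:cuts} and~\ref{lem:weights} in this order, and then Banach's theorem. The fixed point is positive, like every value of $\vec u_T$.
\end{proof}

\begin{remark}
For $n=2$, $E(x)=x$ and any $T<1$, some matrix $C$ has several $T$-PageRanks~\cite[Remark~5.1]{AGN07}. So the constant $2$ in the condition $nL<2$ cannot be replaced by a larger one valid for all $n$.
\end{remark}

\subsection{Fixed points and convergence of $\vec f_T$}

If $C$ is primitive, fix $m\ge1$ such that $A^m$ is positive, and put $\eta=n\min_{i,j}(A^m)_{ij}$. Then $0<\eta\le1$, and neither $m$ nor $\eta$ depends on $T$.

\begin{theorem}\label{thm:f}
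A ranking is fixed by $\vec f_T$ if and only if it is fixed by $\vec u_T$. If $C$ is primitive and $L<\eta/m$, there is exactly one such ranking, and it attracts every orbit of $\vec f_T$.
\end{theorem}
\begin{proof}
Both fixed point equations say that $\vec x$ is the invariant measure of $M_T(\vec x)$.

For $\vec x,\vec y\in[0,1]^n$, the rows $M_T(\vec x)_i$ and $M_T(\vec y)_i$ have the same support. On it, their ratio is $g_T(\vec x_j)/g_T(\vec y_j)$ times a factor independent of $j$. Lemma~\ref{lem:l1}, applied on this support, and Lemma~\ref{lem:weights} therefore give
\[
  \norm{M_T(\vec x)_i-M_T(\vec y)_i}\le\tfrac L2\norm{\vec x-\vec y}\enspace.
\]
Taking $\vec y=\vec 0$, we see that $\norm{M_T(\vec x)_i-A_i}\le\frac L2$ for $\vec x\in\Sigma$. Now let $\vec x,\vec y\in\Sigma$ and $\vec z=\vec x-\vec y$. Then
\[
  \vec f_T(\vec x)-\vec f_T(\vec y)=\vec zA+\vec e\enspace,\quad
  \vec e=\vec z\big(M_T(\vec x)-A\big)+\vec y\big(M_T(\vec x)-M_T(\vec y)\big)\enspace,
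\]
and $\norm{\vec e}\le L\norm{\vec z}$ by~\eqref{eq:rows}.

The entries of $\vec z$ sum to zero, so $\vec zA^m$ is unchanged when $\eta/n$ is subtracted from every entry of $A^m$. The resulting matrix is nonnegative with row sums $1-\eta$, and hence $\norm{\vec zA^m}\le(1-\eta)\norm{\vec z}$. The norm $N(\vec v)=\sum_{k=0}^{m-1}\norm{\vec vA^k}$ on $\R^n$ satisfies $N(\vec v)\le m\norm{\vec v}$, and
\[
  N(\vec zA)=N(\vec z)-\norm{\vec z}+\norm{\vec zA^m}\le N(\vec z)-\eta\norm{\vec z}\enspace.
\]
Consequently, when $L<\eta/m$,
\[
  N\big(\vec f_T(\vec x)-\vec f_T(\vec y)\big)\le N(\vec z)-(\eta-mL)\norm{\vec z}
  \le\Big(1-\frac\eta m+L\Big)N(\vec x-\vec y)\enspace,
\]
and Banach's theorem applies.
\end{proof}

Theorem~\ref{thm:large} is the case $L=\Lip(E)/T$ of Theorems~\ref{thm:u} and~\ref{thm:f}. Its last assertion holds as soon as $T>m\Lip(E)/\eta$.

\subsection{Existence of multiple fixed points}

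Let $c$ be the smallest positive entry of~$A$. The \mdef{depth} of a node $i$ is the length of a shortest directed path from $i$ to $1$ in the graph of $C$. Let $D$ be the largest depth, so that $1\le D\le n-1$. For $0<\eps<\frac12$, put
\[
  \Sigma_\eps=\{\vec x\in\Sigma\colon\vec x_1\ge1-\eps\}\enspace,\qquad
  \delta_T=\frac{n}{c^n}\,\frac{g_T(\eps)^D}{g_T(1-\eps)}\enspace.
\]

\begin{theorem}\label{thm:mult}
Let $g_T$ be nondecreasing and $C_{11}>0$. Then $\vec u_T(\vec x)_1\ge1-\delta_T$ for all $\vec x\in\Sigma_\eps$. If $\delta_T\le\eps$, then $\Sigma_\eps$ contains a fixed point of $\vec u_T$.
\end{theorem}
\begin{proof}
Let $\vec x\in\Sigma_\eps$, and write $P=M_T(\vec x)$, $\vec p=\vec u_T(\vec x)$, $a=g_T(\eps)$ and $b=g_T(1-\eps)$. For $j\ne1$ we have $1\le g_T(\vec x_j)\le a\le b\le g_T(\vec x_1)$. Since $A_{11}\ge c$, the balance~\eqref{eq:balance} for $S=\{1\}$ yields
\[
  \sum_{i\ne1}\vec p_iP_{i1}=\vec p_1\sum_{j\ne1}P_{1j}\le\frac{a}{cb}\enspace.
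\]
If $i$ has depth $1$, then $P_{i1}\ge A_{i1}\ge c$, because node $1$ has the largest weight; hence $\vec p_i\le a/(c^2b)$. If $i$ has depth $k\ge2$, then $A_{i1}=0$, and $A_{ij}>0$ for some $j$ of depth $k-1$. In that case $P_{ij}\ge c/a$, and $\vec p_iP_{ij}\le\vec p_j$ gives $\vec p_i\le(a/c)\,\vec p_j$. By induction, every node $i$ of depth $k\ge1$ satisfies
\[
  \vec p_i\le\frac{a^k}{c^{k+1}b}\le\frac{a^D}{c^nb}\enspace.
\]
Summing over $i\ne1$ gives $1-\vec p_1\le\delta_T$. If $\delta_T\le\eps$, then $\vec u_T$ maps $\Sigma_\eps$ into itself. It is continuous by Lemmas~\ref{lem:l1} and~\ref{lem:cuts}, so Brouwer's theorem provides the fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume $E(0)=0$, so that $E\ge0$ and $E(1)>0$. By continuity, there is $0<\eps<\frac12$ such that $\kappa=E(1-\eps)-(n-1)E(\eps)>0$. Then $\delta_T\le nc^{-n}e^{-\kappa/T}\le\eps$ for all small $T$. Any node $i$ with $C_{ii}>0$ can play the role of node~$1$ in Theorem~\ref{thm:mult}, which gives a fixed point with $\vec x_i>\frac12$. Different nodes give different fixed points.
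\end{proof}

\begin{remark}
Theorem~\ref{thm:mult} also covers both cases of~\cite[Theorem~3.10]{AGN07}. The weights there are strictly increasing, with $\min g_T'/g_T\to\infty$ as $T\to0$, so that $g_T(s)/g_T(t)\to0$ whenever $s<t$. In the first case, the first column of $C$ is positive; then $D=1$, and $\delta_T\to0$ for every $\eps<\frac12$. In the second, $C_{11}>0$ and some $\eps_n>0$ satisfies $g_T(\eps_n)^{n-1}\le g_T(1-\eps_n)$ for all $T$. This forces $\eps_n\le\frac12$, and for $\eps<\eps_n$ we get $\delta_T\le nc^{-n}\big(g_T(\eps)/g_T(\eps_n)\big)^{n-1}\to0$.
\end{remark}

\end{document}
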